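\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}

\begin{document}
\title[Counting representations by universal pentagonal sums]{Counting representations by ternary universal sums of generalized pentagonal numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p_5(x)=(3x^2-x)/2$. Exactly twenty sums $ap_5(x)+bp_5(y)+cp_5(z)$ with $1\le a\le b\le c$ represent every nonnegative integer over $\z$; the last seven were settled by Oh. For each of the twenty we give an expression $h(n)$ in Hurwitz class numbers and a constant $\kappa\ge 1/48$ such that the number $r(n)$ of representations of $n$ satisfies $\kappa h(n)\le r(n)\le h(n)$ for every $n\ge0$. The upper bound is sharp for all twenty sums, and $\kappa$ is best possible for eleven of them. For the other nine the lower bound uses the recently proved zero-free half-plane for Dirichlet $L$-functions.
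\end{abstract}

\maketitle

\section{Introduction}
The values of $p_5(x)=\frac{3x^2-x}2$ at integers $x$ are the {\it generalized pentagonal numbers}. For positive integers $a\le b\le c$, the sum $ap_5(x)+bp_5(y)+cp_5(z)$ is {\it universal over $\z$} if it takes every nonnegative integer value on $\z^3$.

The model for such statements is Gauss' theorem on sums of three triangular numbers, which Liouville extended to weighted sums. In the pentagonal case Sun \cite{s} showed that universality forces $a=1$ and
$$
\begin{array}{ll}
b=1, & c=1,2,3,4,5,6,8,9,10,\quad\text{or}\\
b=2, & c=2,3,4,6,8,\quad\text{or}\\
b=3, & c=3,4,6,7,8,9.
\end{array}
$$
Thirteen of these sums were shown to be universal by Guy \cite{g}, Sun \cite{s}, and Ge and Sun \cite{gs}. Oh \cite{o} completed the classification by treating
$$
(b,c)=(1,6),\ (1,8),\ (1,9),\ (1,10),\ (2,8),\ (3,7),\ (3,8).
$$
Later work concerns mixed orders \cite{jos}, more summands \cite{j}, almost universal sums \cite{ww} and regular sums \cite{k}.

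Gauss proved more than existence: $n$ is a sum of three triangular numbers in exactly $3H(8n+3)$ ways. Here $H(D)$ is the Hurwitz class number of discriminant $-D$, which we take to be $0$ unless $D$ is a positive integer congruent to $0$ or $3$ modulo $4$. It is natural to ask for the size of
$$
r_{b,c}(n)=\vert\{(x,y,z)\in\z^3 : p_5(x)+bp_5(y)+cp_5(z)=n\}\vert.
$$
For $(b,c)=(1,1)$ and $(1,4)$, exact formulas follow at once from that of Gauss (see \cite{bk} for identities of this kind). In general, the method of Duke and Schulze-Pillot \cite{ds} gives an asymptotic formula outside finitely many square classes, but without a numerical range of validity. For Oh's seven sums we know of no explicit lower bound valid for all $n$ other than $r_{b,c}(n)\ge1$.

In this article we determine $r_{b,c}(n)$ up to an explicit constant factor, for all twenty sums and all $n$. Put
$$
\begin{array}{ll}
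H_2(D)=H(D)-H(D/4), & H_3(D)=H(D)-H(D/9),\\
H_5(D)=H(D)+5H(D/25),\quad & H_7(D)=H(D)+7H(D/49),
\end{array}
$$
and $H_{3,5}(D)=H_5(D)-H_5(D/9)$.

\begin{thm}\label{main}
Let $(b,c)$ be any of the twenty pairs, and let $h(n)$ and $\kappa$ be as in the tables below. Then
$$
\kappa\, h(n)\le r_{b,c}(n)\le h(n)\qquad\text{for every } n\ge0.
$$
The upper bound is attained at $n=0$. For the eleven pairs in the left table the lower bound is attained at $n=n_0$, so that $\kappa$ is best possible.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}[t]{c|l|c|c}
(b,c)&h(n)&\kappa&n_0\\ \hline
(1,1)&3H_3(24n+3)&1&0\\
(1,2)&H(48n+8)&1/2&1\\
(1,3)&\frac12H(72n+15)&1/2&3\\
(1,4)&\frac12H_3(96n+24)&1&0\\
(1,6)&H_2(36n+12)&1/4&4\\
(2,3)&2H_3(16n+4)&1/4&1\\
(2,6)&3H_3(8n+3)&1/3&1\\
(2,8)&H(24n+11)&1/4&6\\
(3,3)&H(24n+7)&1/4&2\\
(3,4)&\frac12H_2(72n+24)&1/2&1\\
(3,9)&\frac14H(72n+39)&1/4&6
\end{array}
\quad
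\begin{array}[t]{c|l|c}
(b,c)&h(n)&\kappa\\ \hline
(1,5)&\frac12H_5(120n+35)&1/24\\
(1,8)&\frac12H(48n+20)&1/24\\
(1,9)&H(24n+11)&1/24\\
(1,10)&\frac14H_{3,5}(240n+120)&1/24\\
(2,2)&\frac12H(96n+20)&1/24\\
(2,4)&\frac14H(192n+56)&1/24\\
(3,6)&\frac12H(48n+20)&1/48\\
(3,7)&\frac1{12}H_7(504n+231)&1/24\\
(3,8)&H_3(16n+8)&1/48
\end{array}
$$
\end{thm}

\begin{cor}\label{growth}
For each of the twenty pairs and every $n\ge0$,
$$
r_{b,c}(n)\ge\frac{\sqrt n}{108\log(504n+231)}.
$$
\end{cor}

The upper bounds and the left table need only classical results. The lower bounds in the right table use two further facts. One is the known inequality $r_{b,c}(n)\ge1$, which we apply only when $h(n)<1/\kappa$. The other is the following theorem from the preprint \cite{qrh} (see also \cite[Corollary 14.1]{l}):
\begin{equation}\label{zf}
\text{no Dirichlet $L$-function vanishes in the half-plane } \operatorname{Re}s>7/8.
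\end{equation}
We need \eqref{zf} only for real $s$ and quadratic characters. Without it, our proof still gives $r_{b,c}(n)\ge h(n)/(48+4\log(n+1))$. We have not been able to find the best constants for the right table, and we do not expect the listed ones to be optimal.

The known existence proofs for these nine sums iterate a rational isometry of infinite order until a suitable solution appears, as in \cite[Corollary 2.2]{o}. The number of steps has no uniform bound, so this does not produce a positive proportion of suitable solutions. We show instead that a solution is determined up to sign by its first $O(\log n)$ steps. If suitable solutions were rare, there would be too few possible paths to account for all solutions. This idea belongs to Linnik's ergodic method; see \cite{emv}, and \cite{elmv} for its formulation in terms of entropy. Our contribution is a version with small constants that applies to every $n$. Most of the changes of variables below are classical or come from \cite{s}, \cite{gs} and \cite{o}.

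Since $24p_5(x)+1=(6x-1)^2$, the number $8r_{b,c}(n)$ counts the integer solutions of
\begin{equation}\label{eq}
x^2+by^2+cz^2=24n+b+c+1
\end{equation}
with $\gcd(xyz,6)=1$. We call these solutions {\it admissible}.

All lattices are positive definite with integral Gram matrix. The quadratic map is $Q$, and $B$ is the bilinear form with $B(v,v)=Q(v)$. We write $R(m,L)=\{v\in L:Q(v)=m\}$ and $r(m,L)=\vert R(m,L)\vert$. Diagonal lattices are written $\langle a_1,\dots,a_k\rangle$, and $I_3=\langle1,1,1\rangle$. For $q=3,7$, let $\Lambda_q$ be the lattice $\{(u,w)\in\z^2:u\equiv w \pmod 2\}$ with $Q(u,w)=u^2+qw^2$.

\section{General tools}

\begin{lem}\label{formulas} Let $m$ be a positive integer.
\begin{itemize}
\item[(a)] $r(m,I_3)$ equals $12H(4m)$ if $m\equiv1,2\pmod4$, and $24H(m)$ if $m\equiv3\pmod8$.
\item[(b)] $r(m,\langle3\rangle\perp\Lambda_3)=12H(m)$ if $m\equiv1\pmod3$, and $r(m,\langle1\rangle\perp\Lambda_3)=6H(3m)$ if $3\nmid m$.
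\item[(c)] $r(m,\langle1,1,5\rangle)$ equals $2H_5(20m)$ if $m\equiv2\pmod4$, and $4H_5(5m)$ if $m\equiv7\pmod8$.
\item[(d)] $r(m,\langle3\rangle\perp\Lambda_7)+\frac13r(m,\langle7\rangle\perp\Lambda_3)=H_7(21m)$ if $3\nmid m$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) is Gauss' formula. Eichler's formula for the definite quaternion algebra of discriminant $3$ (see \cite[\S1 and \S12]{gr}) says that $r(D,\langle3\rangle\perp\Lambda_3)$ is $12H(D)$ if $D\equiv1\pmod3$, and $6H(D)$ if $3$ divides $D$ exactly once. This gives (b), because $3t^2+u^2+3w^2=3m$ forces $3\mid u$.

Let $L$ be ternary and let $\ell$ be an odd prime not dividing its determinant. Let $e$ run over generators of the $\ell+1$ isotropic lines of $L/\ell L$. A vector of norm $\ell m$ lies in exactly one of the lattices $\z e+\ell L$, unless it lies in $\ell L$. Hence
$$
\sum_e r(\ell m,\z e+\ell L)=r(\ell m,L)+\ell\, r(m/\ell,L).
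$$
For $L=I_3$ and $\ell=5$, all six lattices are isometric to the one with basis $(1,2,0)$, $(2,-1,0)$, $(0,0,5)$. This is $\langle5,5,25\rangle$, and (c) follows.

Now take $L=\langle1\rangle\perp\Lambda_3$ and $\ell=7$. The two lines with first coordinate $0$ give $\langle7\rangle\perp\Lambda_3$ scaled by $7$. The six rotations of $\Lambda_3$ permute the other six lines transitively. One of these gives the lattice with basis $(3,3,1)$, $(-4,3,1)$, $(2,2,-4)$, which is $\langle3\rangle\perp\Lambda_7$ scaled by $7$. This proves (d).
\end{proof}

Part (a) of the next lemma is \cite[Lemma 3.2]{s}.

\begin{lem}\label{binary}
{\rm (a)} If $k\equiv4\pmod8$, then exactly two thirds of the solutions of $u^2+3w^2=k$ have $u,w$ odd.

{\rm (b)} There is an involution $\rho:(u,w)\mapsto(u',w')$ on pairs of odd integers which preserves $u^2+3w^2$, and for which $w$ and $w'$ are not both divisible by $3$ when $3\nmid u$.

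{\rm (c)} Suppose that $3\nmid m$, and that $4\mid m$ or $m\equiv5\pmod8$. Then $t^2+u^2+3w^2=m$ has exactly $4H_2(3m)$ solutions with $u,w$ odd.
\end{lem}

\begin{proof}
Identify $(u,w)\in\Lambda_3$ with $\alpha=(u+w\sqrt{-3})/2\in\z[\omega]$, where $\omega$ is a primitive cube root of unity. If $\alpha$ has odd norm, then $u,w$ are even exactly when $\alpha\equiv1\pmod2$. This holds for just one of $\alpha,\omega\alpha,\omega^2\alpha$, which proves (a).

For $\epsilon=\pm1$, the map
$$
\rho_\epsilon(u,w)=\left(\frac{u+3\epsilon w}2,\frac{\epsilon u-w}2\right)
$$
is a reflection preserving $u^2+3w^2$. For odd $u,w$, let $\rho(u,w)=\rho_\epsilon(u,w)$, where $\epsilon$ is chosen so that $4\mid u+\epsilon w$. Then $u',w'$ are odd and $u'+\epsilon w'=u+\epsilon w$, so $\rho$ is an involution. The relation $2w'+w=\epsilon u$ gives the rest of (b).

In (c), a vector of norm $m$ in $L=\langle1\rangle\perp\Lambda_3$ has $u^2+3w^2\equiv4\pmod8$ if and only if it is not in $2L$. By Lemma \ref{formulas}(b) there are $6H_2(3m)$ such vectors. Now apply (a).
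\end{proof}

The following estimate is the only place where \eqref{zf} is used. The argument is Hecke's; for another explicit version, see \cite{ki}.

\begin{lem}\label{hecke}
If $D\ge3$ and $D\equiv0,3\pmod4$, then $H(D)\ge\sqrt D/(6\log D)$.
\end{lem}

\begin{proof}
The class number formula for quadratic orders gives
\begin{equation}\label{orders}
H(p^2D)\ge pH(D)\qquad\text{for every prime } p.
\end{equation}
So we may assume that $-D$ is the discriminant of a field $F$. For $D\le2000$ the claim follows from $H(3)=\frac13$, $H(4)=\frac12$ and $H(D)\ge1$ for $D>4$.

Put $A=\sqrt D/(2\pi)$. Hecke's integral representation of $\zeta_F$ is
$$
A^s\Gamma(s)\zeta_F(s)=\frac{H(D)}{2s(s-1)}+\sum_{\mathfrak a}\int_1^\infty(t^{s-1}+t^{-s})e^{-tN(\mathfrak a)/A}\,dt,
$$
where $\mathfrak a$ runs over the nonzero integral ideals. For $\frac78\le s<1$ we have $\zeta(s)<0$, and $L(s,\chi_{-D})\ge0$ by \eqref{zf}. So the left side is at most $0$. The unit ideal contributes at least $\Gamma(s)A^s-1/s$ to the sum, whence
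$$
H(D)\ge2(1-s)\bigl(\Gamma(1+s)A^s-1\bigr).
$$
If $2000<D\le e^{16}$, take $s=\frac78$. Since $D^{1/16}/\log D$ decreases in this range,
$$
H(D)\ge0.0475D^{7/16}-0.25\ge0.036D^{7/16}\ge\sqrt D/(6\log D).
$$
If $D>e^{16}$, take $s=1-2/\log D$. Then $\Gamma(1+s)>0.95$ and $A^s\ge\sqrt D/(2\pi e)$. Hence $H(D)\ge(0.22\sqrt D-4)/\log D$, which suffices.
\end{proof}

\begin{lem}\label{sep}
Let $L$ be a ternary lattice, $p$ a prime not dividing $m$, and $g$ an isometry of $\q L$. Suppose that $p^k\ge4m$, and that the matrix of $p^kg$ in a basis of $L$ is integral and nonzero modulo $p$. Then at most two vectors $v\in R(m,L)$ satisfy $g(v)\in L$.
\end{lem}

\begin{proof}
Let $A^*$ be the adjugate of the Gram matrix of $L$, and let $\lambda^t$ be a row of $p^kg$ that is nonzero modulo $p$. Since $gA^*g^t=A^*$, we have $\lambda^tA^*\lambda\equiv0\pmod{p^k}$.

Suppose that $v$ and $v'\ne\pm v$ both have the stated property. Then $\lambda^tv\equiv\lambda^tv'\equiv0\pmod{p^k}$, so $\lambda\times(v\times v')\equiv0\pmod{p^k}$. As $\lambda$ has an entry prime to $p$, the vector $v\times v'$ is a multiple of $\lambda$ modulo $p^k$. Therefore $p^k$ divides
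$$
(v\times v')^tA^*(v\times v')=\bigl(m-B(v,v')\bigr)\bigl(m+B(v,v')\bigr).
$$
The two factors are positive and their sum is $2m$. So one of them is divisible by $p^k$ if $p$ is odd, and by $2^{k-1}$ if $p=2$. In both cases $p^k<4m$, a contradiction.
\end{proof}

The next theorem is our counting substitute for \cite[Corollary 2.2]{o}.

\begin{thm}\label{count}
Let $(p,d,C)$ be $(3,24,12)$ or $(2,34,3)$. Let $m$ be a positive integer and $k$ the least integer with $p^k\ge4m$. Let $\phi$ be a permutation of a finite set $X$, let $G\subset X$, and put
$$
J(\xi)=\{0\le j<k:\phi^j(\xi)\in G\}\qquad(\xi\in X).
$$
Suppose that there is a number $K>0$ such that

\noindent{\rm (i)} for every set $J$, at most $K\cdot4^{\vert J\vert}$ elements $\xi$ have $J(\xi)=J$;

\noindent{\rm (ii)} $\vert X\vert\ge12K$;

\noindent{\rm (iii)} $\vert X\vert\ge K\sqrt m/(C\log(21m))$.

\noindent Then $\vert G\vert\ge\vert X\vert/d$. Under {\rm (i)} and {\rm (ii)} alone, $\vert G\vert\ge11\vert X\vert/(12k)$.
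\end{thm}

\begin{proof}
Put $\delta=\vert G\vert/\vert X\vert$. Since $\phi$ is a permutation, the mean value of $\vert J(\xi)\vert$ is $\delta k$. At most $K$ elements have $J(\xi)=\varnothing$, so $\delta k\ge\frac{11}{12}$. This proves the last assertion. It also proves the first, unless $p=3$ and $k\ge23$, or $p=2$ and $k\ge32$.

In these ranges suppose that $\delta<1/d$. By convexity and (i),
$$
\vert X\vert\cdot100^{-\delta k}\le\sum_{\xi\in X}100^{-\vert J(\xi)\vert}\le K\left(1+\tfrac4{100}\right)^k.
$$
Thus $\log(\vert X\vert/K)$ is less than $0.232k$ if $p=3$, and less than $0.175k$ if $p=2$. On the other hand, (iii) and $m>p^{k-1}/4$ give
$$
\log(\vert X\vert/K)\ge\tfrac{k-1}2\log p-\log(2C)-\log\log(21p^{k-1}/4).
$$
The right side exceeds $5.6$ at $(p,k)=(3,23)$ and $5.8$ at $(p,k)=(2,32)$, where the upper bounds are $5.336$ and $5.6$. It grows by more than $0.3$ whenever $k$ increases by $1$. This is a contradiction.
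\end{proof}

We now describe the permutation to which the theorem will mostly be applied. Let $L$ and $e_1,\dots,e_4\in L$ be given by one of the rows
$$
\begin{array}{lllll}
L=I_3:&(1,1,1),&(1,-1,-1),&(-1,1,-1),&(-1,-1,1);\\
L=\langle1,1,5\rangle:&(1,0,1),&(-1,0,1),&(0,1,1),&(0,-1,1).
\end{array}
$$
Let $\tau_i(v)=v-2B(v,e_i)e_i/Q(e_i)$ be the reflection in $e_i$. For $v\in L$ put
$$
I(v)=\{i:3\mid B(v,e_i)\}=\{i:\tau_i(v)\in L\}.
$$
Call $m$ {\it split} for $I_3$ if $m\equiv2\pmod3$ and $m$ is covered by Lemma \ref{formulas}(a). Call $m$ {\it split} for $\langle1,1,5\rangle$ if $m\equiv1\pmod3$ and $m$ is covered by Lemma \ref{formulas}(c). For split $m$ and $v\in R(m,L)$, inspection modulo $3$ shows that $I(v)=\{i,i'\}$ has two elements, and gives the following facts.
\begin{itemize}
\item[(A)] For $L=I_3$, exactly one coordinate of $v$ is divisible by $3$, namely $\pm\frac12B(v,e_i+e_{i'})$. Its position, together with $i$, determines $i'$.
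\item[(B)] For $L=\langle1,1,5\rangle$, either all coordinates of $v$ are prime to $3$, or $I(v)$ is $\{1,2\}$ or $\{3,4\}$.
\end{itemize}
Define
$$
X=X(m,L)=\{(v,i):v\in R(m,L),\ i\in I(v)\},\qquad \vert X\vert=2r(m,L).
$$
Let $\phi(v,i)=(\tau_i(v),i'')$, where $I(\tau_i(v))=\{i,i''\}$. This is a product of two involutions, hence a permutation of $X$. For $\xi\in X$ write $\phi^j(\xi)=(v_j,i_j)$, so that $I(v_j)=\{i_{j-1},i_j\}$. With $k$ least such that $3^k\ge4m$, we call $(i_0,\dots,i_{k-1})$ the {\it word} of $\xi$.

\begin{cor}\label{walk}
Let $m$ be split, and put $W=48$ for $L=I_3$ and $W=8$ for $L=\langle1,1,5\rangle$. Let $G\subset X$. Suppose that $\vert X\vert\ge24W$, and that for every $J$ the elements $\xi$ with $J(\xi)=J$ have at most $W\cdot4^{\vert J\vert}$ different words. Then $\vert G\vert\ge\vert X\vert/24$.
\end{cor}

\begin{proof}
Modulo $3$, the map $3\tau_i$ is $v\mapsto\pm B(v,e_i)e_i$, and $3\nmid B(e_i,e_j)$ for $i\ne j$. Hence $3^k\tau_{i_{k-1}}\cdots\tau_{i_0}$ is nonzero modulo $3$. By Lemma \ref{sep}, each word belongs to at most two elements of $X$. So conditions (i) and (ii) of Theorem \ref{count} hold with $K=2W$. Lemmas \ref{formulas} and \ref{hecke} give $\vert X\vert\ge8\sqrt m/\log(4m)$ for $I_3$, and $\vert X\vert\ge2.9\sqrt m/\log(20m)$ for $\langle1,1,5\rangle$. So (iii) holds as well.
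\end{proof}

\section{Representation numbers of the twenty sums}
We now prove Theorem \ref{main}. Write $r=r_{b,c}(n)$ and $h=h(n)$. Cases (i)--(v) cover the left table and cases (vi)--(xi) the right one.

To count the vectors $v=(t,u,w)\in R(m,I_3)$ with a given property, we let $f(v)$ be the proportion of the $48$ signed permutations $\sigma$ for which $\sigma(v)$ has that property. The required number is then $\sum_vf(v)$.

\bigskip
\noindent{\bf (i) $(b,c)=(1,1),(1,4),(1,2)$.}
If $3\mid m$, every vector of $R(m,I_3)$ outside $3I_3$ has all coordinates prime to $3$. For $m=24n+3$ all coordinates are odd, so $8r_{1,1}(n)=24H_3(m)$. For $m=24n+6$ two coordinates are odd and the third is $2$ modulo $4$, so $8r_{1,4}(n)=4H_3(4m)$.

For $(1,2)$, the map $(x,y,z)\mapsto(\frac{x+y}2,\frac{x-y}2,z)$ identifies the admissible solutions with the vectors of $R(12n+2,I_3)$ whose last coordinate is prime to $6$. Each of the $12h$ vectors of this norm has one or two coordinates prime to $6$. Hence $4h\le8r\le8h$.

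\bigskip
\noindent{\bf (ii) $(b,c)=(1,3),(3,4),(3,3),(3,9)$.}
In each case \eqref{eq} has exactly $8h$ solutions with $xyz$ odd. For $(3,3)$ this follows from Lemmas \ref{formulas}(b) and \ref{binary}(a). For the others apply Lemma \ref{binary}(c) with $m=24n+5$, $24n+8$ and $24n+13$. When $m=24n+8$, the variable $t$ is twice an odd number. When $m=24n+13$, the variable $t$ is odd and exactly one of $t,u$ is divisible by $3$, so half of the solutions have $3\mid t$. Thus $r\le h$.

For $(1,3)$, only $z$ can be divisible by $3$. Applying $\rho$ to $(y,z)$ shows that at least half of the odd solutions are admissible. For $(3,4)$, only $y$ can be divisible by $3$, and we apply $\rho$ to $(x,y)$. So $r\ge h/2$ in both cases.

For $(3,3)$ and $(3,9)$ we have $3\nmid x$. Applying $\rho$ to $(x,y)$ shows that at least half of the odd solutions have $3\nmid y$. On these solutions apply $\rho$ to $(x,z)$ in the first case and to $(y,z)$ in the second. At least half of them have $3\nmid z$, so $r\ge h/4$.

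\bigskip
\noindent{\bf (iii) $(b,c)=(1,6)$.}
Put $m=3n+1$. With $x=t+u$ and $y=t-u$, the admissible solutions correspond to the solutions of $t^2+u^2+3z^2=4m$ with $\gcd(z,6)=1$. Half of them have $u$ odd. By Lemma \ref{binary}(c) there are $4h$ solutions with $u,z$ odd. Those with $u\equiv z\pmod4$ are the triples $(2\alpha,\beta-3\gamma,\beta+\gamma)$ with $(\alpha,\beta,\gamma)$ in
$$
E=\{(\alpha,\beta,\gamma)\in\z^3:\alpha^2+\beta^2+3\gamma^2=m,\ \beta+\gamma\text{ odd}\}.
$$
Taking the sign of $u$ into account, we find that $\vert E\vert=2h$ and that exactly $2r$ elements of $E$ have $3\nmid\beta+\gamma$. In particular $r\le h$.

Let $E_0$ consist of the elements with $3\mid\beta$ and $3\mid\gamma$. These have $3\nmid\alpha$. Changing the sign of $\gamma$ shows that $2r\ge\frac12\vert E-E_0\vert$. So $r\ge h/4$ will follow from $\vert E_0\vert\le\vert E-E_0\vert$.

If $m\equiv2,3\pmod4$, then $\alpha+\gamma$ is odd on $E$, and interchanging $\alpha$ and $\beta$ maps $E_0$ injectively into $E-E_0$. In the other cases $\alpha\equiv\gamma\pmod2$ on $E$. If $4\mid m$, then $\alpha,\gamma$ are odd, and we get such an injection by applying $\rho$ to $(\alpha,\gamma)$. If $m\equiv1\pmod8$, then $\alpha,\gamma$ are even and congruent modulo $4$, and we apply $\rho_1$ instead.

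Finally let $m\equiv5\pmod8$. Then $E$ consists of the solutions with $\beta$ odd and $\alpha,\gamma$ even. By Lemma \ref{binary}(a), for each odd $\beta$ there are twice as many solutions with $\alpha,\gamma$ odd. In a solution with $\alpha\beta\gamma$ odd, exactly one of $\alpha,\beta$ is divisible by $3$, and the two can be interchanged. Hence exactly half of $E$ has $3\mid\beta$, and this half contains $E_0$.

\bigskip
\noindent{\bf (iv) $(b,c)=(2,8)$.}
Put $m=24n+11$, so that $r(m,I_3)=24h$. The map $(x,y,z)\mapsto(x,y+2z,y-2z)$ identifies the admissible solutions with the vectors of $R(m,I_3)$ satisfying $3\nmid t$ and $u-w\equiv4\pmod8$.

All coordinates are odd. Divide the odd integers into two types, $\pm1$ and $\pm3$ modulo $8$, and call $v$ {\it pure} if its coordinates have the same type. Then $f(v)=0$ for pure $v$. Otherwise $f(v)$ is $\frac16$ or $\frac13$, because at least one of the two coordinates of equal type is prime to $3$. So $r\le h$, and $r\ge h/4$ will follow if at most half of the vectors are pure.

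Let $(v,i)\in X(m,I_3)$, and change the signs of the coordinates so that $e_i=(1,1,1)$. Then $\tau_i$ subtracts from every coordinate the same integer, which is $2$ modulo $4$. This changes the type on one odd class modulo $4$ and preserves it on the other. So if $v$ is pure, $\tau_i(v)$ is pure only when the three signed coordinates agree modulo $4$. If $v$ is not pure, $\tau_i(v)$ is pure only when the two of equal type agree modulo $4$ and the third differs. For given $v$, the relevant condition holds for just one of the four $e_i$.

Thus at most half of the pairs $(v,i)\in X$ have $\tau_i(v)$ pure. Since $(v,i)\mapsto(\tau_i(v),i)$ permutes $X$, at most half of the vectors are pure.

\bigskip
\noindent{\bf (v) $(b,c)=(2,3),(2,6)$.}
We use Jacobi's identity
\begin{equation}\label{jacobi}
(t+u-2w)^2+3(t-u)^2+2(t+u+w)^2=6(t^2+u^2+w^2).
\end{equation}
The three linear forms on the left map $\z^3$ bijectively onto the triples $(\alpha,\beta,\gamma)$ with $\alpha\equiv\beta\pmod2$ and $\alpha\equiv\gamma\pmod3$. We apply this as follows, including $(3,8)$ for later use.
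$$
\begin{array}{c|c|c|l}
(b,c)&(\alpha,\beta,\gamma)&m&\text{condition at }2\\ \hline
(2,3)&(x,z,y)&4n+1&t-u\text{ odd}\\
(2,6)&(2y,2z,x)&8n+3&t-u\equiv2\pmod4\\
(3,8)&(x,y,2z)&4n+2&t-u\text{ odd},\ t+u+w\equiv2\pmod4
\end{array}
$$
Half of the admissible solutions have $\alpha\equiv\gamma\pmod3$. So $4r$ is the number of vectors in $R(m,I_3)$ that satisfy $3\nmid(t-u)(t+u+w)$ and the condition at $2$. Only vectors outside $3I_3$ contribute. In the three cases there are $6h$, $8h$ and $12h$ of these.

For $(2,6)$, we have $f(v)=\frac13$ if one coordinate is prime to $3$, and $f(v)=\frac16$ if two are. If all three are, the conditions reduce to $12\mid t+u$, and $f(v)$ is $\frac16$ or $\frac12$. Hence $h/3\le r\le h$.

In the other two cases one coordinate differs in parity from the rest. We list it first, writing $0$ for a multiple of $3$ and $*$ otherwise. The values of $f$ are
\begin{equation}\label{ftable}
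\begin{array}{c|ccccc}
&(*;0,0)&(0;*,0)&(*;*,0)&(0;*,*)&(*;*,*)\\ \hline
(2,3)&2/3&1/3&1/6&1/3&1/3\\
(3,8)&1/3&1/6&1/12&0\text{ or }1/3&1/6
\end{array}
\end{equation}
For example, in the column $(*;*,0)$ the distinguished coordinate and the multiple of $3$ must occupy the first two places. This has proportion $\frac13$. The condition $3\nmid t+u+w$ contributes a factor $\frac12$, and for $(3,8)$ so does the condition modulo $4$. The first row gives $h/4\le r\le h$ for $(2,3)$.

This proves the inequalities for the left table. To see that $\kappa$ is attained when $\kappa<1$, note that $r_{1,2}(1)=2$, $r_{1,3}(3)=3$, and $r_{b,c}(n_0)=1$ in the other seven cases. The corresponding class numbers, in the order of the table, are
\begin{gather*}
H(56)=4,\quad H(231)=12,\quad H_2(156)=4,\quad H(20)=2,\quad H(11)=1,\\
H(155)=4,\quad H(55)=4,\quad H_2(96)=4,\quad H(471)=16.
\end{gather*}

For the lower bounds in the remaining cases we may assume that $h\ge1/\kappa$, since $r\ge1$ by \cite{s} and \cite{o}. Whenever Corollary \ref{walk} is used below, this assumption gives $\vert X\vert\ge24W$.

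\bigskip
\noindent{\bf (vi) $(b,c)=(2,2),(2,4),(1,8)$.}
Map the admissible solutions to $R(m,I_3)$ as follows.
$$
\begin{array}{c|c|c|l}
(b,c)&m&(t,u,w)&\text{the image: }3\nmid t\text{ and}\\ \hline
(2,2)&24n+5&(x,\ y+z,\ y-z)&t\text{ odd}\\
(2,4)&48n+14&(2y,\ x+2z,\ x-2z)&t\text{ even},\ u\equiv w\pmod4\\
(1,8)&12n+5&(2z,\ \frac{x+y}2,\ \frac{x-y}2)&t\equiv2\pmod4
\end{array}
$$
The images are found by reducing modulo $3$ and $16$. In the second row, for instance, $t\equiv2\pmod4$ and $u^2+w^2\equiv10\pmod{16}$, so $z=(u-w)/4$ is odd. Note also that when $m$ is odd, each step of $\phi$ changes every coordinate by $2$ modulo $4$.

Consider first $(1,8)$ with $n$ odd, so that $m\equiv1\pmod8$. The two even coordinates are both $0$ or both $2$ modulo $4$, and $\phi$ interchanges these two kinds of vectors. So there are $12h$ vectors of the second kind, each with $f(v)=\frac13$ or $\frac23$. Hence $h/2\le r\le h$.

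In all other cases each vector has exactly one coordinate that is, respectively, odd, even, or $2$ modulo $4$. Let $G$ consist of the $(v,i)\in X$ for which this coordinate is prime to $3$. Then
$$
(\vert G\vert,\vert X\vert)=(48r,48h),\quad(96r,96h),\quad(48r,48h),
$$
respectively, so $r\le h$.

Along an orbit of $\phi$, the position of the distinguished coordinate is constant in the first two cases. In the third it alternates between the two even places. So there are at most $6$ sequences of positions, and there are $4$ choices of $i_0$. If $j\ge1$ and $j\notin J$, then $i_{j-1}$ determines $i_j$ by (A). Hence there are at most $24\cdot3^{\vert J\vert}$ words for given $J$, and Corollary \ref{walk} gives $r\ge h/24$.

\bigskip
\noindent{\bf (vii) $(b,c)=(1,9)$.}
Let $X=X(24n+11,I_3)$. Let $G$ consist of the $(v,i)$ for which the coordinate divisible by $3$ is not divisible by $9$. The map $(x,y,z)\mapsto(x,y,3z)$ gives $\vert G\vert=48r$, while $\vert X\vert=48h$. So $r\le h$.

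Put $s_j=B(v_j,e_{i_j})/3$. Then
\begin{equation}\label{digit}
v_{j+1}=v_j-2s_je_{i_j},\qquad B(v_{j+1},e_{i_j})=-3s_j.
\end{equation}
So the word is determined by $i_0$ and the residues of $v_0,s_0,s_1,\dots$ modulo $3$. There are at most $72$ possibilities for $i_0$ together with the residues of $v_0$ and $s_0$. Only $36$ need be counted, since replacing $v_0$ by $-v_0$ changes neither the word nor $J$.

By (A), the coordinate of $v_j$ divisible by $3$ is $\pm\frac32(s_j-s_{j-1})$. Hence $s_j\equiv s_{j-1}\pmod3$ for $j\notin J$. There are thus at most $36\cdot3^{\vert J\vert}$ words for given $J$, and $r\ge h/24$ by Corollary \ref{walk}.

\bigskip
\noindent{\bf (viii) $(b,c)=(3,6)$.}
Let $X=X(12n+5,I_3)$, so that $\vert X\vert=48h$, and let $G=\{(v,i)\in X:9\nmid B(v,e_i)\}$. Take $(\alpha,\beta,\gamma)=(3y,x,3z)$ in \eqref{jacobi}. The integer solutions of \eqref{eq} then correspond to the vectors $v\in R(12n+5,I_3)$ with $1\in I(v)$, and $3z=B(v,e_1)$. By symmetry, $\vert G\vert/4$ of them have $3\nmid z$.

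Every solution has $z$ odd, $3\nmid x$ and $x^2+3y^2\equiv4\pmod8$. So Lemma \ref{binary}(a),(b) gives $\vert G\vert/12\le8r\le\vert G\vert/6$. In particular $r\le h$.

If $j\notin J$, then $v_{j+1}\equiv v_j\pmod3$ by \eqref{digit}, and so $i_{j+1}=i_{j-1}$. There are thus at most $12\cdot3^{\vert J\vert}$ words for given $J$. Corollary \ref{walk} gives $\vert G\vert\ge2h$, and so $r\ge h/48$.

\bigskip
\noindent{\bf (ix) $(b,c)=(3,8)$.}
Let $m=4n+2$. By \eqref{ftable} we have $r\le h$, and $r\ge h/2$ unless $m\equiv2\pmod3$. Assume that $m\equiv2\pmod3$, so that $X=X(m,I_3)$ has $24h$ elements.

The four numbers $B(v,e_i)$ are even. Two of them are congruent modulo $4$ exactly when their sum is $\pm2$ times the even coordinate of $v$. So $P=\{i:4\mid B(v,e_i)\}$ has two elements. It is constant along orbits of $\phi$ by \eqref{digit}, because every $s_j$ is even. Let $G=\{(v,i)\in X:i\in P\}$.

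If $v$ has the pattern $(*;*,0)$, then $\vert I(v)\cap P\vert=1$ by (A), and $f(v)=\frac1{12}$. If $v$ has the pattern $(0;*,*)$, then $I(v)$ is $P$ or its complement. When $I(v)=P$, the other two numbers $B(v,e_i)$ are prime to $3$ and congruent to $2$ modulo $4$, so $f(v)=\frac13$. Altogether $4r\ge\vert G\vert/12$.

Given $J$, there are $6$ choices for $P$ and then $2$ for $i_0$. The letter $i_j$ is forced if $j-1$ and $j$ are both in $J$ or both outside $J$. Otherwise it has two possible values, and this happens at most $2\vert J\vert$ times. So there are at most $12\cdot4^{\vert J\vert}$ words. Corollary \ref{walk} gives $\vert G\vert\ge h$, and so $r\ge h/48$.

\bigskip
\noindent{\bf (x) $(b,c)=(1,5),(1,10)$.}
Let $L=\langle1,1,5\rangle$. For $(1,5)$ take $X=X(24n+7,L)$; all coordinates are then odd. Let $G$ consist of the $(v,i)$ with all coordinates of $v$ prime to $3$. Then $\vert G\vert=16r$ and $\vert X\vert=16h$. By (B) there are at most $4\cdot3^{\vert J\vert}$ words for given $J$. Hence $h/24\le r\le h$.

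For $(1,10)$ put $m=12n+6$. A vector of $L$ whose norm is $2$ modulo $4$ is congruent to $(1,0,1)$, $(0,1,1)$ or $(1,1,0)$ modulo $2$. Call it {\it odd} or {\it even} according to its last coordinate. The set $R^*=R(m,L)-3L$ has $8h$ elements. The map $(x,y,z)\mapsto(\frac{x+y}2,\frac{x-y}2,z)$ identifies the admissible solutions with the odd vectors of $R^*$, so $r\le h$.

Modulo $2$, the maps $\tau_1,\tau_2$ interchange the first and last coordinates, and $\tau_3,\tau_4$ interchange the last two. So all four send even vectors to odd ones. For an odd vector, two of them preserve its class modulo $2$ and the other two make it even.

Every $v\in R^*$ is congruent to some $\pm e_i$ modulo $3$, and then $I(v)=\{i\}$. If $9\nmid m$, the map $v\mapsto\tau_i(v)$ is an involution of $R^*$ sending even vectors to odd ones. Thus $r\ge h/2$.

Suppose that $m=9m'$. For $v\equiv\pm e_i\pmod3$, the congruence $Q(v)\equiv0\pmod9$ gives $B(v,e_i)\equiv\pm3\pmod9$, and so $\tau_i(v)\in3L$. It follows that $(v',i)\mapsto3\tau_i(v')$ is a bijection from
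$$
\{(v',i):v'\in R(m',L),\ i\notin I(v')\}
$$
onto $R^*$. If $m'\not\equiv1\pmod3$, each $v'$ that occurs has at least three such indices $i$, and at most two of them give an even vector. Thus $r\ge h/3$.

It remains to treat $m'\equiv1\pmod3$. Here $X=X(m',L)$ has $8h$ elements. Let
$$
G=\{(v',i)\in X:v'\text{ or }\tau_i(v')\text{ is even}\}.
$$
For each $v'$, the number of $i\notin I(v')$ with $3\tau_i(v')$ odd equals the number of $i\in I(v')$ with $(v',i)\in G$. Hence $\vert G\vert=8r$.

Fix $J$. A step $j\notin J$ uses one of the two indices preserving $v_j$ modulo $2$, and it is forced if the preceding step is also outside $J$. Apart possibly from the steps $0$ and $k-1$, the steps in $J$ come in consecutive pairs passing through an even vector. Such a pair can be chosen in at most $2\cdot3$ ways. The next step, if it is not in $J$, can be chosen in $2$ ways. This gives $12<4^2$ choices for two elements of $J$. An unpaired last step has at most $2$ choices.

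If $v_0$ is odd, its class modulo $2$ and the first step contribute a further factor of at most $4$. If $v_0$ is even, the unpaired step $0$ and its successor contribute at most $4\cdot2$ for one element of $J$. So there are at most $(4+2)\cdot4^{\vert J\vert}$ words, and $r\ge h/24$ by Corollary \ref{walk}.

\bigskip
\noindent{\bf (xi) $(b,c)=(3,7)$.}
Here we work with the prime $2$. Put $m=24n+11$ and
$$
L=\{(x,y,z)\in\z^3:x\equiv z\pmod4\},\qquad Q(x,y,z)=x^2+3y^2+7z^2.
$$
Let $X=R(m,L)$, and let $G$ consist of its elements with $xyz$ odd. Changing the sign of $z$ shows that \eqref{eq} has $2\vert G\vert$ solutions with $xyz$ odd. Every solution has $3\nmid xz$, so Lemma \ref{binary}(b) gives
$$
\vert G\vert\le8r\le2\vert G\vert.
$$
Every solution with $x,z$ even lies in $L$, so $r(m,\langle3\rangle\perp\Lambda_7)=\vert X\vert+\vert G\vert$. By Lemma \ref{binary}(a), $r(m,\langle7\rangle\perp\Lambda_3)=3\vert G\vert$. Lemma \ref{formulas}(d) now gives
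$$
12h=\vert X\vert+2\vert G\vert.
$$
Hence $r\le h$, and $r\ge h/24$ will follow from $\vert G\vert\ge\vert X\vert/34$.

Define an involution $\nu$ of $X$ as follows. On $X-G$ put $\nu(x,y,z)=(x,y,-z)$. On $G$ put $\nu(x,y,z)=(x',y',\eta z)$, where $(x',y')=\rho(x,y)$ and $\eta=\pm1$ satisfies $\eta z\equiv x'\pmod4$. Let $\phi=\mu\nu$, where
$$
\mu(x,y,z)=\left(\frac{7z-3x}4,\ y,\ \frac{x+3z}4\right)
$$
is an isometry of $L$. In the coordinates $[z,u,y]$ on $L$ with $x=z+4u$, we have $\mu[z,u,y]=[z+u,-u,y]$. The map $\nu$ is given on $X-G$ and on $G$, respectively, by the isometries
$$
\left[-z,\ u+\frac z2,\ y\right]\quad\text{and}\quad
\left[\eta z,\ \frac{(1-2\eta)z+4u+3\epsilon y}8,\ \frac{\epsilon z+4\epsilon u-y}2\right].
$$
Thus $\phi$ is a fixed isometry $S$ on $X-G$, and at each point of $G$ it is one of four isometries $S_{\epsilon,\eta}$. The matrices $2S$ and $8S_{\epsilon,\eta}$ are integral and fix $[1,1,0]$ modulo $2$. So for any product $g$ of $k$ of these isometries, there is a $k'\ge k$ such that $2^{k'}g$ is integral and nonzero modulo $2$. By Lemma \ref{sep}, condition (i) of Theorem \ref{count} holds with $p=2$ and $K=2$. Condition (ii) holds because $\vert X\vert\ge4h\ge96$.

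Suppose that $\vert G\vert<\vert X\vert/34$. Then Lemma \ref{hecke} gives
$$
\vert X\vert>\frac{17}{18}H_7(21m)\ge\frac{17\sqrt{21m}}{108\log(21m)}>\frac{2\sqrt m}{3\log(21m)}.
$$
So condition (iii) holds too, and Theorem \ref{count} yields a contradiction.

\bigskip
In all twenty cases $h(0)=1=r_{b,c}(0)$, so the proof of Theorem \ref{main} is complete.

If \eqref{zf} is not used, we apply the last assertion of Theorem \ref{count} instead of the first. Wherever that theorem or Corollary \ref{walk} was applied, we had $r/h\ge\vert G\vert/(2\vert X\vert)$ and $k\le1+\log_2(192n+56)$. Hence
$$
\frac rh\ge\min\left(\frac1{48},\frac{11}{24k}\right)\ge\frac1{48+4\log(n+1)},
$$
as stated in the introduction.

\begin{proof}[Proof of Corollary \ref{growth}]
By \eqref{orders} we have $H_2\ge\frac12H$ and $H_{3,5}\ge H_3\ge\frac23H$. Clearly $H_5,H_7\ge H$. Let $D$ be the argument of the class number in a row of the tables, so that $D\le504n+231$. In every row these inequalities give $\kappa h(n)\ge\frac1{18}\sqrt{n/D}\,H(D)$, the extreme case being $(3,8)$. Now apply Lemma \ref{hecke}.
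\end{proof}

\begin{thebibliography}{99}

\bibitem{bk} K. Bringmann and B. Kane, {\em Class numbers and representations by ternary quadratic forms with congruence conditions}, arXiv:2002.01835.

\bibitem{ds} W. Duke and R. Schulze-Pillot, {\em Representation of integers by positive ternary quadratic forms and equidistribution of lattice points on ellipsoids}, Invent. Math. {\bf 99} (1990), 49--57.

\bibitem{elmv} M. Einsiedler, E. Lindenstrauss, Ph. Michel and A. Venkatesh, {\em The distribution of periodic torus orbits on homogeneous spaces}, arXiv:math/0607815.

\bibitem{emv} J. S. Ellenberg, Ph. Michel and A. Venkatesh, {\em Linnik's ergodic method and the distribution of integer points on spheres}, arXiv:1001.0897.

\bibitem{gs} F. Ge and Z.-W. Sun, {\em On some universal sums of generalized polygonal numbers}, arXiv:0906.2450.

\bibitem{gr} B. H. Gross, {\em Heights and the special values of $L$-series}, Number theory (Montreal, 1985), CMS Conf. Proc. {\bf 7} (1987), 115--187.

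\bibitem{g} R. K. Guy, {\em Every number is expressible as the sum of how many polygonal numbers?}, Amer. Math. Monthly {\bf 101} (1994), 169--172.

\bibitem{j} J. Ju, {\em Universal sums of generalized pentagonal numbers}, Ramanujan J. {\bf 51} (2020), 479--494.

\bibitem{jos} J. Ju, B.-K. Oh and B. Seo, {\em Ternary universal sums of generalized polygonal numbers}, arXiv:1612.01157.

\bibitem{k} M. Kim, {\em Regular ternary sums of generalized polygonal numbers}, arXiv:2604.10901.

\bibitem{ki} I. Kimura, {\em Imaginary quadratic fields of class number at most 2000}, arXiv:2610.21511.

\bibitem{l} B. Liu, {\em Improved zero-free half-planes for the quasi-Riemann hypothesis}, arXiv:2610.12234.

\bibitem{o} B.-K. Oh, {\em Ternary universal sums of generalized pentagonal numbers}, J. Korean Math. Soc. {\bf 48} (2011), 837--847; arXiv:0911.1181.

\bibitem{qrh} OpenAI, {\em The quasi-Riemann hypothesis: a zero-free half-plane $\operatorname{Re}s>7/8$}, preprint, September 2026, github.com/openai/math.

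\bibitem{s} Z.-W. Sun, {\em On universal sums of polygonal numbers}, Sci. China Math. {\bf 58} (2015), 1367--1396.

\bibitem{ww} H.-L. Wu and L.-Y. Wang, {\em Almost universal ternary sums of pentagonal numbers}, arXiv:2007.10910.

\end{thebibliography}
\end{document}
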